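\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Id}{\mathit{Id}}
\newcommand{\Lm}{\mathsf{L}}
\newcommand{\Rm}{\mathsf{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}

\title{The largest linear space of operators satisfying the Daugavet equation
in noncommutative $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an arbitrary von Neumann algebra $N$, we describe the largest linear space
of operators on $N_*$ that satisfy the Daugavet equation on every corner, and we
determine when diagonal corners suffice. If $N$ has no minimal projections, the
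same space is the largest one that contains the rank-one operators and satisfies
the equation on $N_*$ alone. A largest space in this second sense exists for all
$C^*$-algebras and $JB^*$-triples with the Daugavet property, but not for all
Banach spaces with that property.
\end{abstract}

\section{Introduction.}

Let $N$ be a von Neumann algebra of any type and let $X=N_*$. For projections
$p,q\in N$ put
\[
X_{p,q}=\{\ph\in X:\ \ph(x)=\ph(pxq)\text{ for all }x\in N\}.
\]
This is the predual of $pNq$. If it is nonzero we call it a \emph{corner} of $X$,
and a \emph{diagonal} corner if $p=q$. For a bounded operator
$T\in\mathcal L(X)$ we write $T_{p,q}:X_{p,q}\to X$ for its restriction.

We look for the largest linear space of operators that satisfy the Daugavet
equation
\begin{equation}\label{DE}
\|\Id_{p,q}+T_{p,q}\|=1+\|T_{p,q}\|
\end{equation}
on every corner. We also ask what happens when only the diagonal corners, or
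only $X$ itself, are tested.

On atomless $L_1(\mu)$ the equation holds for compact operators \cite{Loz,BP},
for weakly compact ones \cite{Hol}, and for narrow ones \cite{PP}. Shvidkoy
\cite{Shv} then found the largest linear space of operators satisfying it on all
the subspaces $L_1(A)$, which are the corners of $L_1(\mu)$. Schep \cite{Sch}
gave a lattice version for regular operators on $L_p$. A Banach space has the
\emph{Daugavet property} if all rank-one operators on it satisfy the equation.
Oikhberg \cite{Oik} proved that $N_*$ has this property exactly when $N$ has no
minimal projections; see \cite{BM} for $JB^*$-triples and \cite{HNSX} for a recent
strengthening. On such spaces the theory of \cite{KSSW,KSW} supplies sufficient
conditions for an operator to satisfy the equation. To our knowledge, no largest
linear space has been described in the noncommutative setting.

Theorem \ref{main} extends Shvidkoy's theorem to all von Neumann algebras, in a
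quantitative form, and gives a version that does not involve corners. Theorem
\ref{diag} settles the case of diagonal corners. Section 4 treats other Banach
spaces and gives a counterexample for the Daugavet property in general.

The proof in \cite{Shv} tests $T$ and $-T$ on the same function. This is possible
because the unit ball of $L_1(A)$ is the closed absolutely convex hull of one
face, which is false for noncommutative corners. We use instead the fact that
every operator compresses almost to a scalar on a suitable corner (Lemma
\ref{scalar}), together with polarization. The commutative case of that lemma
goes back to \cite{ES,Kal}, and it is similar in spirit to Popa's local
quantization \cite{Pop}. Lemma \ref{faces}(a) adapts an observation from
\cite{Shv}. Baire category arguments on extreme points, as in Lemma \ref{baire},
were applied to the Daugavet equation in \cite{Wer,KMMW}.

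\section{Main result.}

The letters $u,v,w$ always denote nonzero partial isometries in $N$. Put
$l(u)=uu^*$, $r(u)=u^*u$ and $N_u=l(u)Nr(u)$. We write $v\le u$ if $v=ue$ for a
projection $e\le r(u)$. To \emph{shrink} $u$ is to replace it by such a $v$. The
face
\[
F_u=\{\ph\in X:\ \|\ph\|=\ph(u)=1\}
\]
consists of the functionals $\omega(u^*\,\cdot\,)$, where $\omega$ is a normal state
with $\omega(r(u))=1$. By polar decomposition, for each $\ph$ of norm one there is
a least $u$ with $\ph\in F_u$; we denote it by $s(\ph)$. If $\ph\in X_{p,q}$, then
$s(\ph)\in pNq$, and if $u\in pNq$, then $F_u\subset X_{p,q}$. We refer to \cite{Tak}
for standard facts on von Neumann algebras.

Define
\[
\delta(T)=\sup_u\ \inf_{\ph\in F_u}\big|(T\ph)(s(\ph))\big|,\qquad
\M=\{T\in\mathcal L(X):\ \delta(T)=0\}.
\]
Thus $T\in\M$ if every face $F_u$ contains functionals $\ph$ for which $T\ph$ almost
vanishes at the support of $\ph$. We measure the failure of (\ref{DE}) by
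\[
\Delta(T)=\sup\frac{1+\|\lambda T_{p,q}\|-\|\Id_{p,q}+\lambda T_{p,q}\|}{|\lambda|},
\]
where the supremum is over all corners and all scalars $\lambda\ne0$.

\begin{theorem}\label{main}
Let $N$ be any von Neumann algebra.
\begin{enumerate}
\item[(a)] $\M$ is a closed linear space whose members satisfy (\ref{DE}) on every
corner, and it contains every linear space of operators with this property.
\item[(b)] $\delta$ is a seminorm, and $2\delta(T)\le\Delta(T)\le5\delta(T)$ for all
$T\in\mathcal L(X)$.
\item[(c)] If $N$ has no minimal projections, then $\M$ is also the largest linear
space that contains the rank-one operators and whose members satisfy
$\|\Id+T\|=1+\|T\|$.
\end{enumerate}
\end{theorem}

Part (a) rests on the following characterization.

\begin{proposition}\label{aux}
The following are equivalent for $T\in\mathcal L(X)$:
\begin{enumerate}
\item[(i)] both $T$ and $-T$ satisfy (\ref{DE}) on every corner;
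\item[(ii)] for all $u$ and $\eps>0$ there is a $v\le u$ such that
$\operatorname{dist}(T\ph,X_{1-l(v),1-r(v)})\le\eps$ for every $\ph\in F_v$;
\item[(iii)] $T\in\M$.
\end{enumerate}
\end{proposition}

For $N=L_\infty(\mu)$ we recover the theorem of \cite{Shv}. This includes real
scalars, since complexification preserves the norms of operators between
$L_1$-spaces and (i) involves only $\pm T$.

Four lemmas precede the proof of the proposition.

\begin{lemma}\label{faces}
Let $a\in N$ and let $u$ be given.
\begin{enumerate}
\item[(a)] If $\re\ph(a)>c$ for some $\ph\in F_u$, then there is a $v\le u$ such that
$\re\ph(a)>c$ for all $\ph\in F_v$.
\item[(b)] For every $\eps>0$ there are $v\le u$ and $|\mu|\le\|a\|$ with
$\|l(v)ar(v)-\mu v\|\le\eps$.
\item[(c)] $\|l(u)ar(u)\|\le2\sup_{\ph\in F_u}|\ph(a)|$.
\end{enumerate}
\end{lemma}

\emph{Proof.} The numbers $\ph(a)$, $\ph\in F_u$, are the values of the normal
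states of $r(u)Nr(u)$ at $b=u^*ar(u)$. So (c) is the numerical radius inequality.
For (a) take $v=ue$, where $e$ is the spectral projection of $\re b$ for
$(c',\infty)$ and $c<c'<\re\ph(a)$. For (b) take a nonzero spectral projection $e_1$
of $\re b$ for a short interval, and then one, $e_2\le e_1$, of
$e_1(\operatorname{Im}b)e_1$. Put $v=ue_2$ and $\mu=\ph(a)$ for any $\ph\in F_v$. $\Box$

\medskip
It is convenient to work with adjoints. For $U\in\mathcal L(N)$ put
\[
\|U\|_v=\sup\{\|l(v)U(x)r(v)\|:\ x\in N_v,\ \|x\|\le1\},\qquad
d(U)=\sup_u\,\inf_{v\le u}\|U\|_v.
\]
Define $d_+(U)$ in the same way, with $u$ (and hence $v$) restricted to
projections. Upper bounds for $\|U\|_v$ survive shrinking, as do the conclusions
of Lemma \ref{faces}(a),(b). Shrinking twice shows that $d$ and $d_+$ are
subadditive, so they are seminorms dominated by the operator norm. We shall often
use the estimate
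\begin{equation}\label{eval}
|\ph(Uv)-\lambda|\le\|U-\lambda\Id\|_w\qquad(v\in N_w,\ \ph\in F_v).
\end{equation}
Finally, let $\Lm_bx=bx$ and $\Rm_bx=xb$.

\begin{lemma}\label{scalar}
For all $U\in\mathcal L(N)$, $u$ and $\eps>0$ there are $v\le u$ and
$\lambda\in\mathbb C$ with $\|U-\lambda\Id\|_v\le\eps$.
\end{lemma}

\emph{Proof.} Passing to the operator $x\mapsto u^*U(ux)r(u)$ on $r(u)Nr(u)$, we may
assume that $u=1$. Assume also $\|U\|\le1$, and fix $0<t<1$. For a nonzero
projection $q$ let
\[
c(q)=\sup\{\re\ph(Ux):\ \ph\in F_q,\ x\in qNq,\ \|x\|\le1\}\le1,
\]
and choose $p$ with $c(p)<\inf_qc(q)+t^2$. We claim that
\begin{equation}\label{local}
|\ph(Uy)|\le3t\|y\|\quad\text{whenever }q\le p,\ \ph\in F_q,\ y\in pNp,\ qyq=0.
\end{equation}
If not, then after scaling $y$ and shrinking $q$ we have $\|y\|=1$ and
$\re\ph(Uy)>3t$ on all of $F_q$. Pick $\ph\in F_q$ and a contraction $x\in qNq$ with
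$\re\ph(Ux)>c(p)-t^2$. Decomposing with respect to $q$ gives
\[
\|x+ty\|\le\left\|\begin{pmatrix}1&t\\t&t\end{pmatrix}\right\|\le1+2t^2.
\]
Hence $c(p)+2t^2<\re\ph(U(x+ty))\le(1+2t^2)c(p)$, which is impossible.

Now choose $v\le p$ and $|\lambda|\le1$ with $\|vU(p)v-\lambda v\|\le t$. Let $x\in vNv$
be a contraction. Every nonzero subprojection of $v$ majorizes a projection
$q\ne0$ with $\|qxq-\mu q\|\le t$ for some $|\mu|\le1$. The element
$y=x-\mu p-(qxq-\mu q)$ satisfies $qyq=0$ and $\|y\|\le3$. So for $\ph\in F_q$ we get
from (\ref{local}) that $|\ph(Ux)-\mu\lambda|\le9t+t+t$, and therefore
\[
|\ph(Ux-\lambda x)|\le12t.
\]
By Lemma \ref{faces}(a), applied to unimodular multiples of $Ux-\lambda x$, this
bound must hold on all of $F_v$. Lemma \ref{faces}(c) now gives
$\|U-\lambda\Id\|_v\le24t$. $\Box$

\medskip
It follows that
\begin{equation}\label{dd}
\delta(T)=d(T^*).
\end{equation}
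Indeed, $s(\ph)\le v$ for $\ph\in F_v$, so (\ref{eval}) with $\lambda=0$ gives
$\delta(T)\le d(T^*)$. Conversely, if $\|T^*-\lambda\Id\|_v\le\eps$, then (\ref{eval})
gives $|\lambda|\le\delta(T)+\eps$, whence $\|T^*\|_v\le\delta(T)+2\eps$.

\begin{lemma}\label{sides}
For all $U\in\mathcal L(N)$, $u$ and $\eps>0$ there is a $v\le u$ such that
\[
|\ph(Ux)|\le(2d(U)+\eps)\|x\|\quad\text{for all }\ph\in F_v\text{ and }
x\in l(v)N\cup Nr(v).
\]
\end{lemma}

\emph{Proof.} Assume $\|U\|\le1$ and write $d=d(U)$.

\emph{Step 1.} For $a\in N$ let $U_a(x)=U(xa)a^*$. We show that, for every $u$,
\begin{equation}\label{conj}
\inf_{v\le u}\|U_a\|_v\le\sigma^2d,\qquad\text{where }\sigma=\|r(u)a\|.
\end{equation}
We may assume $\sigma>0$. Let $0<\eta<\sigma$, and let $f$ be the spectral projection
of $(r(u)aa^*r(u))^{1/2}$ for $[\sigma-\eta,\sigma]$. Polar decomposition gives a partial
isometry $z$ with $zz^*=f$ and $\|fa-\sigma z\|\le\eta$. Choose $w\le uz$ with
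$\|U\|_w\le d+\eta$, and put $v=wz^*$. Then $v\le u$, $l(v)=l(w)$ and
$r(v)=zr(w)z^*\le f$. For a contraction $x\in N_v$ we have $xz\in N_w$ and
\[
\|xa-\sigma xz\|\le\eta,\qquad\|a^*r(v)-\sigma r(w)z^*\|\le\eta.
\]
Thus $\|U_a\|_v\le\sigma^2(d+\eta)+2\sigma\eta$, which proves (\ref{conj}).

\emph{Step 2.} We show that $d(U\Rm_b)\le2d$ for every contraction $b$. With
$a_k=1+i^kb$ we have
\[
U\Rm_b=\frac14\sum_{k=0}^3i^{-k}U_{a_k}.
\]
Shrink a given $u$ so that $\|r(u)br(u)-\beta r(u)\|\le\eta$ for some scalar $\beta$.
Then $\|r(v)a_k\|^2\le2+2\re(i^k\beta)+2\eta$ for all $v\le u$. The average of these
four bounds is $2+2\eta$. Four successive applications of (\ref{conj}) give
$\inf_{v\le u}\|U\Rm_b\|_v\le(2+2\eta)d$, as required.

\emph{Step 3.} Put
\[
c(v)=\sup\{\re\ph(Ux):\ \ph\in F_v,\ x\in l(v)N,\ \|x\|\le1\},\qquad
c=\inf_{v\le u}c(v).
\]
We show that $c\le2d$. Fix $0<t<1$ and $w\le u$ with $c(w)<c+t^2$. Lemma
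\ref{faces}(a) gives a contraction $x\in l(w)N$ and $v\le w$ with $\re\ph(Ux)>c-t$ on
$F_v$. Let $b=w^*x$ and, by Step 2, shrink $v$ so that $\|U\Rm_b\|_v<2d+t$. Since
$l(v)x=vb$, the contraction $y=(1-l(v))x$ satisfies
\[
\re\ph(Uy)>c-2d-2t\qquad(\ph\in F_v).
\]
Pick $\ph\in F_v$ and a contraction $x'\in l(v)N$ with $\re\ph(Ux')>c-t^2$. The
elements $x',y\in l(w)N$ have orthogonal left supports, so
$\|x'+ty\|\le\sqrt{1+t^2}$. Hence
\[
c-t^2+t(c-2d-2t)<(1+t^2)(c+t^2)\le c+3t^2,
\]
that is, $c<2d+6t$.

This proves the assertion for $x\in l(v)N$. The same argument in the opposite
algebra, with one more shrinking, handles $x\in Nr(v)$. $\Box$

\begin{lemma}\label{use}
Let $T\in\mathcal L(X)$ and $U=T^*$.
\begin{enumerate}
\item[(a)] Let $X_{p,q}$ be a corner, $m=\|T_{p,q}\|$ and $\gamma\ge0$. Suppose that
\[
\|\Id_{p,q}+tT_{p,q}\|\ge1+t(m-\gamma)\qquad(0<t<1).
\]
Then for every $\eps>0$ there are $v\in pNq$, $\ph\in F_v$ and a contraction
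$x'\in(1-l(v))N(1-r(v))$ with $\re\ph(Uv+Ux')>m-\gamma-\eps$.
\item[(b)] If $\pm T$ satisfy (\ref{DE}) on all corners, then $d(U\Lm_b)=0$ for every
$b\in N$. If they satisfy it on all diagonal corners, then $d_+(U\Lm_b)=0$ for
every $b\in N$.
\end{enumerate}
\end{lemma}

\emph{Proof.} (a) Fix $t$. By Lemma \ref{faces}(a) there are a contraction $x$ and
$v\in pNq$ such that $\re\ph(x+tUx)>1+t(m-\gamma)-t^2$ on $F_v$. Therefore, with
$\alpha=t\gamma+t^2$,
\[
\re\ph(Ux)>m-\gamma-t\quad\text{and}\quad\re\ph(x)>1-\alpha\qquad(\ph\in F_v).
\]
Put $e=l(v)$ and $f=r(v)$. The last inequality gives $\re(v^*xf)\ge(1-\alpha)f$.
Expanding the squares, we find that $\|xf-v\|^2$ and $\|ex-v\|^2$ are at most
$2\alpha$. So $x'=(1-e)x(1-f)$ satisfies $\|x-v-x'\|\le2\sqrt{2\alpha}$, and it remains
to take $t$ small.

(b) By the triangle inequality, (\ref{DE}) passes from $T$ to $tT$ for $0<t<1$. So
(a) applies with $\gamma=0$, and we may assume $\|U\|,\|b\|\le1$. Given $u$ and
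$0<\eta<1$, apply Lemma \ref{scalar} twice to obtain $w\le u$ with
\[
\|U-\lambda\Id\|_w\le\eta^2,\qquad\|U\Lm_b-\mu\Id\|_w\le\eta.
\]
Changing the sign of $T$ if necessary, assume $\re\lambda\le0$. Apply (a) with
$\eps=\eta^2$ to the corner $X_{l(w),r(w)}$, which is diagonal if $u$ is a projection.
By (\ref{eval}), $\re\ph(Uv)\le\eta^2$, so $\re\ph(Ux')>m-2\eta^2$. The right supports
of $x'$ and $bv$ are orthogonal, so $\|x'+\eta\theta bv\|\le1+\eta^2$ for $|\theta|=1$.
Consequently
\[
m-2\eta^2+\eta\,|\ph(U(bv))|\le m(1+\eta^2)\le m+\eta^2.
\]
Thus $|\ph(U(bv))|\le3\eta$. By (\ref{eval}) we get $|\mu|\le4\eta$, and so
$\|U\Lm_b\|_w\le5\eta$. $\Box$

\medskip
\emph{Proof of Proposition \ref{aux}.} Put $U=T^*$. That (i) implies (iii) follows
from (\ref{dd}) and Lemma \ref{use}(b) with $b=1$. That (iii) implies (ii) follows
from Lemma \ref{sides} and the identity
\begin{equation}\label{split}
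x-(1-e)x(1-f)=ex+(1-e)xf,\qquad e=l(v),\ f=r(v).
\end{equation}
Also (ii) implies (iii), because $X_{1-l(v),1-r(v)}$ annihilates $s(\ph)$ for
$\ph\in F_v$.

To see that (iii) implies (i), we prove that for every $T$ and every corner
\begin{equation}\label{upper}
\|\Id_{p,q}+T_{p,q}\|\ge1+\|T_{p,q}\|-5\delta(T).
\end{equation}
By Lemma \ref{faces}(a) there are a contraction $x$ and $v\in pNq$ with
$\re\ph(Ux)>\|T_{p,q}\|-\eps$ on $F_v$. Shrink $v$ so that $\|U\|_v\le d(U)+\eps$ and the
conclusion of Lemma \ref{sides} holds. Let $x'=(1-l(v))x(1-r(v))$ and $\ph\in F_v$.
Then $\|v+x'\|=\ph(v+x')=1$, and (\ref{split}) yields
\[
\re\ph(U(v+x'))\ge\|T_{p,q}\|-\eps-2(2d(U)+\eps)-(d(U)+\eps).
\]
Evaluating $\ph+T\ph$ at $v+x'$ and using (\ref{dd}), we obtain (\ref{upper}). $\Box$

\medskip
For part (c) of the theorem we need a lemma on general Banach spaces. Let $Y$ be
a real or complex Banach space, and let $Z$ be either $Y^*$ or $Y^{**}$. For
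$T\in\mathcal L(Y)$ write $\widetilde T$ for $T^*$ or $T^{**}$, accordingly. Let $E$ be
the set of extreme points of the unit ball of $Z$, with the weak$^*$ topology.
By two theorems of Choquet \cite{Cho}, $E$ is a Baire space, and the weak$^*$ open
slices containing a point of $E$ form a base of its neighbourhoods. If $S$ is a
weak$^*$ continuous operator on $Z$, then $\phi\mapsto\|S\phi\|$ is lower
semicontinuous on $E$, and its supremum is $\|S\|$ by the Krein--Milman theorem.

\begin{lemma}\label{baire}
Suppose that $\|\Id+T+K\|=1+\|T+K\|$ for every rank-one $K\in\mathcal L(Y)$. Then
$\|\phi+\widetilde T\phi\|=1+\|\widetilde T\phi\|$ for all $\phi$ in a residual subset of $E$.
\end{lemma}

\emph{Proof.} The functions $g(\phi)=\|\widetilde T\phi\|$ and
$h(\phi)=\|\phi+\widetilde T\phi\|$ are lower semicontinuous, so both are continuous at
the points of a residual set. Suppose that $h<1+g$ at such a point. Then there
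are $c$, $\gamma>0$, $0<\alpha<1$ and a unit vector $y$ in the predual of $Z$ such that
\[
g(\phi)>c\quad\text{and}\quad h(\phi)<1+c-\gamma\qquad
\text{if }\phi\in E,\ \re\phi(y)>1-\alpha.
\]
As $g$ and $h$ are invariant under unimodular scalars, the same holds if
$|\phi(y)|>1-\alpha$. Take $\phi_0\in E$ with $\phi_0(y)=1$, and a unit vector $z$ in the
predual with $\re(\widetilde T\phi_0)(z)>c$.

Fix $\rho>0$ with $\rho\alpha>\|T\|-c+\gamma$. Choose a unit vector $\psi\in Z$ with
$\rho\re\psi(z)>\rho-\gamma$, taking $\psi\in Y$ if $Z=Y^{**}$. The formula
$\widetilde K\phi=\rho\,\phi(y)\psi$ defines a rank-one operator $K$ on $Y$. Evaluation at
$\phi_0$ and $z$ gives $\|T+K\|>c+\rho-\gamma$. On the other hand, taking the supremum
over $E$,
\[
\|\Id+T+K\|\le\max\{1+c-\gamma+\rho,\ 1+\|T\|+\rho(1-\alpha)\}=1+c-\gamma+\rho.
\]
This contradicts the hypothesis. $\Box$

\medskip
\emph{Proof of Theorem \ref{main}.} By (\ref{dd}), $\delta$ is a continuous seminorm,
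so $\M$ is a closed linear space. The rest of (a) is contained in Proposition
\ref{aux}.

(b) Inequality (\ref{upper}) for $\lambda T$ gives $\Delta(T)\le5\delta(T)$. For the other
estimate let $U=T^*$. Given $u$ and $\eps>0$, choose $w\le u$ with
$\|U-\lambda\Id\|_w\le\eps$. Multiplying $T$ by a unimodular scalar, we may assume
$\lambda=-|\lambda|$. Apply Lemma \ref{use}(a) to $X_{l(w),r(w)}$ with $\gamma=\Delta(T)$.
Since $x'-v$ is a contraction, we also have $\re\ph(Ux'-Uv)\le m$. Subtraction
gives $2\re\ph(Uv)>-\Delta(T)-\eps$, and then (\ref{eval}) gives
$2|\lambda|\le\Delta(T)+3\eps$. Hence $2d(U)\le\Delta(T)$.

(c) Let $T$ have rank one, say $T^*x=\psi(x)a$ with $\psi\in X$ and $\|\psi\|=\|a\|=1$.
Write $\psi=\omega(s(\psi)^*\,\cdot\,)$ with $\omega$ a state. By the Cauchy--Schwarz
inequality, $\|T^*\|_v\le\omega(r(v))^{1/2}$. As $N$ has no minimal projections, this
can be made arbitrarily small by shrinking. So $T\in\M$.

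Conversely, let $V$ be a linear space as in (c) and let $T\in V$. By (a) it is
enough to verify (\ref{DE}) on each corner $X_{p,q}$. We may assume
$m=\|T_{p,q}\|>0$. Take $Y=X$ and $Z=N^*$, and define $(P\phi)(x)=\phi(pxq)$ for
$\phi\in Z$. Then $\|T^{**}P\|=m$ and $\|P+T^{**}P\|=\|\Id_{p,q}+T_{p,q}\|$. For $0<\eps<1$
the set
\[
\{\phi\in E:\ \|T^{**}P\phi\|>(1-\eps)m\}
\]
is nonempty and open. By Lemma \ref{baire} it contains a $\phi$ with
$\|\phi+T^{**}\phi\|=1+\|T^{**}\phi\|$. Necessarily $\|P\phi\|>1-\eps$. Write
$\phi=\langle\pi(\cdot)\xi,\zeta\rangle$ for a representation $\pi$ and unit vectors
$\xi,\zeta$. Then $\|\pi(q)\xi\|$ and $\|\pi(p)\zeta\|$ exceed $1-\eps$, so
$\|\phi-P\phi\|\le2\sqrt{2\eps}$. It follows that
\[
\|P\phi+T^{**}P\phi\|\ge1+(1-\eps)m-2\sqrt{2\eps}\,(1+2\|T\|).
\]
Letting $\eps\to0$ gives (\ref{DE}). $\Box$

\medskip
If $T\notin\M$, then by Lemma \ref{scalar} the compression of $T$ to some corner is
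invertible. So $\M$ contains every operator that is bounded below on no corner.

\section{Diagonal corners.}

The spaces $X_{p,p}=(pNp)_*$ are another natural substitute for the spaces $L_1(A)$.
For them the answer depends on the type of $N$.

\begin{theorem}\label{diag}
Among the linear spaces of operators satisfying (\ref{DE}) on all diagonal
corners, there is a largest one if and only if one of the following holds:
\begin{enumerate}
\item[(a)] the type I part of $N$ is abelian (possibly zero);
\item[(b)] $N$ is isomorphic to $M_2(\mathbb C)$.
\end{enumerate}
In case (a) the largest space is $\M$. In case (b) it is one-dimensional.
\end{theorem}

\emph{Proof.} Assume (a). Let $\pm T$ satisfy (\ref{DE}) on all diagonal corners and
put $U=T^*$. We must show that $d(U)=0$. By Lemma \ref{use}(b),
\begin{equation}\label{plus}
d_+(U\Lm_b)=0\qquad(b\in N).
\end{equation}
Any $u$ can be shrunk into the abelian summand or into the summand without type I
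part. In the first case $\|U\|_v=\|U\|_{r(v)}$ for $v\le u$, and (\ref{plus}) with $b=1$
is enough. In the second case choose $w\le u$ with $\|U-\lambda\Id\|_w\le\eps$. It
suffices to prove that $|\lambda|\le2\eps$.

We first find orthogonal projections $e\le p:=l(w)$ and $e'\le p':=r(w)$ with
$eNe'\ne0$. If $e=p\wedge(1-p')$ is nonzero, take $e'=p'$; then $0\ne ew\in eNe'$.
Otherwise, since $pNp$ is not abelian, a maximal abelian subalgebra of $pNp$
containing $pp'p$ contains a noncentral projection $e$ of $pNp$. Let $e'$ be the left
support of $p'(p-e)$. We have $ee'=0$ because $ep'(p-e)=0$. We have $e'\sim p-e$
because $p\wedge(1-p')=0$. As $eN(p-e)\ne0$, also $eNe'\ne0$.

Take a nonzero partial isometry in $eNe'$ and halve its left support repeatedly.
For arbitrarily large $n$ this yields $v_1,\dots,v_n\in eNe'\subset N_w$ with a common
right support $f\le e'$ and mutually orthogonal left supports.

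The kernel of $d_+$ is a closed subspace of $\mathcal L(N)$, invariant under
conjugation by inner automorphisms. Put $D_a=\Lm_a-\Rm_a$. Differentiating along
the automorphisms $e^{itD_a}$, $a=a^*$, we see that the kernel is invariant under
$V\mapsto D_aV-VD_a$ for self-adjoint $a$, and hence for all $a\in N$. By
(\ref{plus}), it therefore contains
$V_j=D_{v_j^*}U\Lm_{v_j}-U\Lm_{v_j}D_{v_j^*}+U\Lm_{v_jv_j^*}$. Explicitly,
\[
V_j(x)=v_j^*U(v_jx)-U(v_jx)v_j^*+U(v_jxv_j^*).
\]
Choose a nonzero projection $q\le f$ with $\|V_j\|_q\le\eps$ for all $j$. We have
$v_j^*q=0$, and $\|qv_j^*U(v_jq)q-\lambda q\|\le\eps$ because $v_jq\in N_w$. Hence
\[
\|qU(v_jqv_j^*)q+\lambda q\|\le2\eps\qquad(j=1,\dots,n).
\]
Since $\sum_jv_jqv_j^*$ is a projection, summation gives $n(|\lambda|-2\eps)\le\|U\|$.
Thus $|\lambda|\le2\eps$, and case (a) is proved.

\smallskip
For the remaining cases we construct examples. Call a positive normal map $U$ on
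$N$ \emph{displacing} if every nonzero projection majorizes a projection $q\ne0$
with $qU(q)q=0$. If $T^*=U$ is displacing, then every multiple of $T$ satisfies
(\ref{DE}) on all diagonal corners. Indeed, $\|T_{p,p}\|=\|pU(1)p\|$ by positivity.
So there are $q\le p$ and $\ph\in F_q$ with $\ph(U1)>\|T_{p,p}\|-\eps$ and $qU(q)q=0$.
For $|\theta|=1$ and $t\ge0$, the value of $\ph+t\theta T\ph$ at the unitary
$q+\bar\theta(1-q)$ is $1+t\ph(U1)$.

Suppose (a) fails. Then $N$ has a direct summand $C(\Omega)\,\overline\otimes\,B(H)$ with
$\dim H\ge2$. Let $n=\min\{3,\dim H\}$, and let $g$ be a projection in the summand with
$gNg=M_n(C(\Omega))$. Denote the matrix units by $e_{ij}$ and the entries of $gxg$ by
$x_{ij}$. For scalar skew-symmetric $n\times n$ matrices $A,B$ put
\[
U_{A,B}(x)=A\,(gxg)^{\mathrm t}B^*.
\]
The map $U=U_{A,A}$ is positive and normal. To see that it is displacing, it is
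enough to check that $qU(q)=0$ for every abelian projection $q$ in the summand.
The support of $y=gqg$ is abelian, so at each point of $\Omega$ the matrix $y$ has the
form $\xi\xi^*$. There $U(q)=(A\bar\xi)(A\bar\xi)^*$, and $\xi^*A\bar\xi=0$ by skew symmetry.
Hence $U(q)qU(q)=U(q)yU(q)=0$, as required. By polarization, every $U_{A,B}$ is a
linear combination of displacing maps.

Put $p=e_{11}+e_{22}$ and $J=U_{A,A}$ with $A=e_{12}-e_{21}$. Then
\[
J(x)=(x_{11}+x_{22})p-pxp.
\]
Suppose that (b) fails too. If $n=3$, let $S=U_{A,B}$ with $A=e_{13}-e_{31}$ and
$B=e_{23}-e_{32}$, so that $pS(x)p=x_{33}e_{12}$. If $n=2$, then $p$ is central, and
since $N\not\cong M_2(\mathbb C)$ we can choose the summand so that $p\ne1$. Let
$S(x)=\psi(x)e_{12}$, where $\psi$ is a normal state with $\psi(p)=0$. This is a linear
combination of the displacing maps $x\mapsto\psi(x)a$, $0\le a\le p$.

In either case, a largest linear space would have to contain the operator $T$
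with $T^*=J+S$. The contraction $x=1-p-e_{12}$ satisfies $pT^*(x)p=2e_{12}$, so
$\|T_{p,p}\|\ge2$. But for every contraction $x$,
\[
\|p(x+T^*x)p\|=\|(x_{11}+x_{22})p+pS(x)p\|
\le\left\|\begin{pmatrix}2&1\\0&2\end{pmatrix}\right\|<3.
\]
So $T$ fails (\ref{DE}) on $X_{p,p}$, and there is no largest space.

\smallskip
Finally let $N=M_2(\mathbb C)$, and identify $X$ with $M_2(\mathbb C)$ through the trace.
If $\pm T$ satisfy (\ref{DE}) on all diagonal corners, then
$\|e\pm Te\|_1=1+\|Te\|_1$ for every rank-one projection $e$. This forces $Te$ to be
orthogonal to $e$ (see the next section), so $Te=c(e)(1-e)$. Then $T1=Te+T(1-e)$
commutes with every $e$ and is a scalar, so $c(e)$ is constant. Thus $T^*$ is a
multiple of $J$. All these multiples qualify, since $J$ is displacing. $\Box$

\section{Other Banach spaces.}

The statement of Theorem \ref{main}(c) makes sense in any space with the Daugavet
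property. In the notation of Lemma \ref{baire}, put
\[
\phi^\perp=\{\psi\in Z:\ \|\phi+\lambda\psi\|=1+\|\lambda\psi\|\text{ for all scalars }\lambda\}
\qquad(\phi\in E).
\]

\begin{theorem}\label{general}
Let $Y$ have the Daugavet property. Suppose that, for $Z=Y^*$ or for $Z=Y^{**}$, the
set $\phi^\perp$ is a linear subspace for every $\phi\in E$. Then
\[
\mathcal G=\{T\in\mathcal L(Y):\ \widetilde T\phi\in\phi^\perp
\text{ for all $\phi$ in a residual subset of }E\}
\]
is the largest linear space that contains the rank-one operators and whose
members satisfy $\|\Id+T\|=1+\|T\|$. The hypothesis on $\phi^\perp$ holds if $Y$ is a
$C^*$-algebra, a $JB^*$-triple, the predual of a $JBW^*$-triple, an $L_1$-predual or a
uniform algebra.
\end{theorem}

\emph{Proof.} The hypothesis makes $\mathcal G$ a linear space. If $T\in\mathcal G$, the
nonempty open set $\{\phi\in E:\|\widetilde T\phi\|>\|T\|-\eps\}$ contains a point with
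$\widetilde T\phi\in\phi^\perp$. Hence $\|\Id+T\|=1+\|T\|$.

Let $V$ be any linear space as in the statement, and let $T\in V$. Applying Lemma
\ref{baire} to $\lambda T$ for a countable dense set of scalars $\lambda$ shows that
$T\in\mathcal G$. The finite-rank operators form one such space $V$ by \cite{KSSW}, so
$\mathcal G$ contains them.

Two elements $\phi,\psi$ of the predual of a $JBW^*$-triple satisfy
$\|\phi\pm\psi\|=\|\phi\|+\|\psi\|$ if and only if their support tripotents are
orthogonal (\cite[Lemma 2.3]{FR}, \cite[Theorem 5.4]{ER}). So $\phi^\perp$ is the Peirce
$0$-space of the support of $\phi$. This covers $C^*$-algebras and $JB^*$-triples, with
$Z=Y^*$, and preduals of $JBW^*$-triples, with $Z=Y^{**}$. For $L_1$-preduals and uniform
algebras, each extreme point $\phi$ of the dual ball spans an $L$-summand (see
\cite[Section 3]{Wer}), and $\phi^\perp$ is the complementary summand. $\Box$

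\medskip
For the last two classes, compare Werner's criterion for a single operator
\cite[Lemma 2.1]{Wer}. The next example shows that the Daugavet property alone is
not enough, over either scalar field $\mathbb K$.

\begin{example}
Let $W=\ell_1^2\oplus_\infty\mathbb K$ and $Y=L_1([0,1],W)$. Then $Y$ has the Daugavet
property, but among the linear spaces of operators on $Y$ that contain the
rank-one operators and satisfy the Daugavet equation there is no largest one.
\end{example}

\emph{Proof.} For $j=0,1$ let $T_j$ act pointwise by $(a,b;c)\mapsto(b,a;jc)$, so that
$\|T_j\|=1$. Let $K$ have finite rank and let $\eps>0$. The unit ball of $Y$ is the
closed convex hull of the functions $f=y\chi_B/|B|$, with $y$ an extreme point of the
ball of $W$. As in Lemma \ref{faces}(a), there are such a $y$ and a set $A$ of positive
measure for which $\|Kf\|>\|K\|-\eps$ whenever $B\subset A$. If $|B|$ is small, then
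$\|\chi_BKf\|<\eps$, because $K$ maps the unit ball onto a uniformly integrable set.

One of the first two coordinates of $y$ is zero and the other is unimodular. So
$f+\lambda T_jf$ is supported in $B$ and has norm at least $1+|\lambda|$. Therefore
\[
\|\Id+\lambda T_j+K\|\ge1+|\lambda|+\|K\|-3\eps.
\]
Thus, for each $j$, the operators $\lambda T_j+K$ form a linear space satisfying the
Daugavet equation. A largest space would contain $T_0-T_1$. But $\|T_0-T_1\|=1$, while
$\Id+T_0-T_1$ is a projection of norm one. $\Box$

\medskip
The same two operators show that there is no largest linear space satisfying the
equation on all the subspaces $L_1(A,W)$.

We leave two quantitative questions open. The constant $2$ in Theorem
\ref{main}(b) is attained by $T=\Id$, but we do not know the best constant in place
of $5$. Also, $\delta(T)\le\operatorname{dist}(T,\M)$, and we do not know whether these two
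quantities are comparable for every $N$.

\end{document}
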